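\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Global weak solutions to the magnetic relaxation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

The magnetic relaxation equations describe a topology-preserving diffusion of divergence-free vector fields. In two dimensions Brenier constructed global ``dissipative solutions'', for which the law tying the velocity to the field is replaced by an inequality. We prove that, in every dimension $d\ge3$, each divergence-free $L^2$ datum on the torus generates a global solution of the full system in the sense of distributions. It satisfies the energy inequality at all times, with equality at all times but at most one, and is in particular dissipative. In every dimension $d\ge2$, for data vanishing only on a null set, we also construct weak solutions with an arbitrarily small energy excess which are carried by a flow of homeomorphisms and reach a stationary Euler flow in finite time. It follows that dissipative solutions are not unique for a dense set of data.

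\section{Introduction}

Moffatt \cite{Mo} proposed to produce stationary Euler flows by letting a divergence-free field $B$ lose energy while its lines are carried by an incompressible fluid. When the fluid obeys Darcy's law, this leads to the magnetic relaxation equations (MRE)
\begin{equation}\label{MR}
\partial_tB+\nabla\cdot(B\otimes v-v\otimes B)=0,\qquad
v=\PP\nabla\cdot(B\otimes B),\qquad \nabla\cdot B=0.
\end{equation}
Here $\PP$ is the Leray projector, and we work on the torus $D=(\R/\Z)^d$. For a smooth solution, $B(t)$ is the push-forward of its initial value $B_0$ by the flow of $v$. The velocity vanishes exactly when $B$ is a stationary Euler flow, and
\begin{equation}\label{EI}
\|B(t)\|^2+2\int_0^t\|v(s)\|^2ds=\|B_0\|^2,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm.

This estimate does not allow one to take weak limits in either of the products in (\ref{MR}). Brenier \cite{Br} therefore introduced dissipative solutions. They solve the transport equation, while the equation for $v$ is replaced by a family of energy inequalities. He proved that they agree with smooth solutions whenever these exist. He also proved their global existence for $d=2$, where the transport equation has a div-curl structure, and left the case $d\ge3$ open. Beekie, Friedlander and Vicol \cite[Question Q4]{BFV} later raised the problem of global weak solutions, for which both equations hold in the sense of distributions. They pointed out that the cubic nonlinearity obstructs a direct use of convex integration.

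Our main result, Theorem \ref{main}, solves both existence problems for $d\ge3$. \emph{Every divergence-free $B_0\in L^2$ generates a global weak solution which satisfies (\ref{EI}) at all times, except for at most one time at which the left-hand side is smaller.} Such a solution is dissipative. For smooth data it therefore continues the classical solution beyond any singularity.

Our second result, Theorem \ref{topo}, includes the case $d=2$ and addresses the topology. Suppose that $B_0\ne0$ almost everywhere, and allow the left-hand side of (\ref{EI}) to exceed $\|B_0\|^2$ by a given $\e>0$. Then there are weak solutions, continuous in $L^2$, which are carried by a flow of volume-preserving homeomorphisms and come to rest in finite time. As a consequence, for every $d\ge2$, a dense set of data have infinitely many weak solutions satisfying (\ref{EI}) exactly (Corollary \ref{nonuniq}).

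The proofs treat $B$ and $v$ as independent unknowns, so that the system becomes quadratic. We relax it by allowing a nonnegative covariance matrix of the pair $(B,v)$, and we then realize this matrix by oscillations. This needs some spare energy. For Theorem \ref{main} we show that an approximation scheme either converges to a solution, or loses energy which can be saved for later use. For Theorem \ref{topo} we construct a descent of the energy by smooth flows, which violates Darcy's law only by a stress that is small in $L^1$.

Two questions remain open. For $d=2$ we do not obtain weak solutions with the exact energy inequality for every datum: both the excess $\e$ and the condition $B_0\neq0$ are used in our proof. For $d\ge3$ we do not claim that the solutions of Theorem \ref{main} preserve the topology of the field lines.

Let us finally describe related work and the ideas that we borrow. Local well-posedness of (\ref{MR}) in $H^s$, $s>d/2+1$, is proved in \cite{BFV}. Global smooth solutions for special classes of data are found in \cite{BFV,MN}. For the regularized law $(-\Delta)^\gamma v=\PP\nabla\cdot(B\otimes B)$ with $\gamma>d/2+1$, Tan \cite{Ta} obtained global weak solutions for all $L^2$ data. Our method goes back to the convex integration of De Lellis and Sz\'ekelyhidi \cite{DS}, and to its use with measure-valued solutions in \cite{SW}. Concentrated shear flows were used for ideal MHD in \cite{BBV}. Demmel and Wiedemann \cite{DW} recently constructed energy-admissible solutions of the Euler equations for all $L^2$ data. The device of restarting a relaxed solution, averaging with the original one, and mollifying at a time-dependent scale is theirs. We use it with a whole sequence of restarting times, which leaves a single exceptional time. Convex integration by volume-preserving diffeomorphisms is due to Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP1,EPP2}. In \cite{EPP1} they construct H\"older continuous stationary Euler flows with the topology of any smooth field on the three-dimensional torus. Our equilibria are less regular, but they are reached along solutions of (\ref{MR}). None of these results is needed in the proofs below.

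\section{Weak solutions and subsolutions}

\subsection*{Preliminaries}

Let $d\ge2$. We denote by $H$ the space of divergence-free fields in $L^2(D;\R^d)$, by $H_0$ the subspace of fields with zero mean, and by $\|\cdot\|_p$ the norm of $L^p(D)$. Matrices carry the Euclidean norm, $(\nabla\cdot S)_i=\sum_j\partial_jS_{ij}$, and $\nabla^sw=(\nabla w+\nabla w^T)/2$. We set
$$F(B)=\PP\nabla\cdot(B\otimes B).$$
If $\Sigma$ is a symmetric $2d\times2d$ matrix with $d\times d$ blocks $\Sigma^{ij}$, we write $\Sigma^a=\Sigma^{12}-\Sigma^{21}$. With $U=(B,v)$, the MRE consist of the linear system
\begin{equation}\label{lin}
\partial_tB+\nabla\cdot\Sigma^a=0,\qquad v=\PP\nabla\cdot\Sigma^{11},
\end{equation}
and the constraint $\Sigma=U\otimes U$. Four elementary facts will be used repeatedly.

\smallskip
(F1) Let $f\in H^{-1}$ be divergence-free with zero mean, and let $u=\Delta^{-1}f$. The symmetric matrix $\nabla u+\nabla u^T$ and the antisymmetric matrix $\nabla u-\nabla u^T$ both have divergence $f$, and $L^2$ norm at most $C\|f\|_{H^{-1}}$.

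\smallskip
(F2) A \emph{small ball} is a closed ball of radius less than $1/4$; we identify it with a ball of $\R^d$. Let $h$ be continuous and $1$-periodic with zero mean, let $|\xi|=1$, and consider functions $m$ supported in a fixed small ball. As $\lambda\to\infty$, we have $\int h(\lambda\xi\cdot x)m\,dx\to0$ uniformly for $m$ in a compact subset of $L^1$. By Rellich's theorem, $h(\lambda\xi\cdot x)m\to0$ in $H^{-1}$ uniformly for $m$ in a compact subset of $L^2$.

\smallskip
(F3) For $S$ symmetric and $M$ antisymmetric, the matrix
$$N(S,M)=\begin{pmatrix}S+(|S|+|M|)\Id&M/2\\ M^T/2&|M|\Id\end{pmatrix}$$
is nonnegative and has norm at most $C(|S|+|M|)$. Moreover $N^a=M$ and $\PP\nabla\cdot N^{11}=\PP\nabla\cdot S$.

\smallskip
(F4) For a volume-preserving diffeomorphism $X$ put $X_*B=(\nabla X\,B)\circ X^{-1}$. If $X_t$ is the flow of a smooth divergence-free field $v$ and $B_0\in H$, then $B(t)=(X_t)_*B_0$ is continuous in $H$, solves the first equation of (\ref{MR}), and satisfies $\frac d{dt}\|B\|^2=-2\langle F(B),v\rangle$.

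\subsection*{Definition of weak solutions and of subsolutions}

\begin{Definition}
A weak solution with datum $B_0\in H$ is a pair $(B,v)$ which solves (\ref{MR}) in the sense of distributions, where $B:[0,\infty)\to H$ is bounded and weakly continuous, $B(0)=B_0$, and $v\in L^2((0,\infty);H)$.
\end{Definition}

We check in the Appendix that a weak solution which satisfies (\ref{EI}) with ``$\le$'' at all times is dissipative in the sense of \cite{Br}.

\begin{Definition}
Let $J=(0,\infty)$ or $J=(0,T]$. A subsolution on $J$ with datum $B_0$ consists of $U=(B,v)\in C(J;H\times H)$ and of a field $Q\in C(J;L^1)$ of nonnegative symmetric $2d\times2d$ matrices. We require that $\Sigma=U\otimes U+Q$ solves (\ref{lin}), that $B(t)\rightharpoonup B_0$ as $t\to0$, and that the energy
$$\En(t)=\int_D\tr\Sigma^{11}(t)\,dx+2\int_0^t\!\int_D\tr\Sigma^{22}\,dx\,ds$$
is finite.

The subsolution is Lagrangian if $J=(0,T]$, if $Q^{11}$ is the only nonzero block of $Q$, and if
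$$\partial_tX_t=v(t)\circ X_t,\qquad B(t)=(X_t)_*B_0\qquad(t\in J)$$
for a family of volume-preserving diffeomorphisms $X_t$ which is smooth on $J\times D$ and continuous on $[0,T]\times D$, with $X_0=\mathrm{id}$.
\end{Definition}

When $Q=0$, a subsolution solves (\ref{MR}) and $\En$ is the left-hand side of (\ref{EI}).

Finally, we say that $B\in H$ is an \emph{image of $B_0$ by a homeomorphism $X$} if there are smooth volume-preserving diffeomorphisms $X^n$ such that $X^n\to X$ and $(X^n)^{-1}\to X^{-1}$ uniformly, and $X^n_*B_0\to B$ strongly in $L^2$. Passing to the limit, one finds $(B_0\cdot\nabla)X=B\circ X$ in the sense of distributions. If $B_0$ is Lipschitz, $X$ therefore maps almost every integral line of $B_0$ to an integral line of $B$.

\section{From subsolutions to weak solutions}

\begin{Theorem}\label{CI}
Let $(U,Q)$ be a subsolution on $J$ with datum $B_0$ and energy $\En$. Let $E:J\to\R$ be bounded and continuous, with
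\begin{equation}\label{gap}
\inf_{t\in J,\ t\ge s}\,(E(t)-\En(t))>0\qquad\text{for every }s\in J.
\end{equation}
Assume either that
\begin{itemize}
\item[(a)] $d\ge3$, or that
\item[(b)] the subsolution is Lagrangian and $B_0\neq0$ almost everywhere.
\end{itemize}
Then there is a subsolution $((\tilde B,\tilde v),0)$ on $J$ with datum $B_0$ and energy $E$.

In case (b), given $\eta>0$ and a finite set $\mathcal Z\subset J$, we may also require that $\tilde v$ is continuous on $J\times D$, that $|\tilde v-v|\le\eta$, and that $\tilde v(t)=v(t)$ for $t\in\mathcal Z$. Moreover there is a continuous family of volume-preserving homeomorphisms $\tilde X_t$, $0\le t\le T$, with $\tilde X_0=\mathrm{id}$ and $\partial_t\tilde X_t=\tilde v(t)\circ\tilde X_t$ on $J$, such that $\tilde B(t)$ is an image of $B_0$ by $\tilde X_t$.
\end{Theorem}

\subsection*{Proof}

We begin with one perturbation lemma for each case. In both, $I\subset J$ is a compact interval, and $P\in C(J;L^1)$ is a field of nonnegative symmetric $2d\times 2d$ matrices whose support in time lies in the interior of $I$ relative to $J$. Such a $P$ is a limit in $C(I;L^1)$ of finite sums
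\begin{equation}\label{rankone}
\sum_j a_j(t,x)^2\,\zeta_j\otimes\zeta_j,
\end{equation}
where the $\zeta_j$ are constant vectors and each $a_j$ is smooth and supported in the product of the interior of $I$ with a small ball. To see this, approximate $P$ by a continuous field, freeze its values with a fine partition of unity of the form $\sum a_j^2=1$, and diagonalize.

For $0<\sigma<1$ we fix a smooth $1$-periodic function $\psi$, supported in $\Z+(0,\sigma)$, such that $\phi=\psi''$ satisfies $\int_0^1\phi^2=1$. Then $\int_0^1|\phi|\le\sqrt\sigma$.

\begin{Lemma}\label{euler}
Let $d\ge3$. There are $W_n=(b_n,w_n)\in C(J;H\times H)$, and symmetric $S_n$ and antisymmetric $M_n$ in $C(J;L^1)$, all vanishing outside $I$, such that, with $R_n=W_n\otimes W_n-P$,
\begin{gather}
\partial_tb_n+\nabla\cdot(R_n^a+M_n)=0,\label{p1}\\
w_n=\PP\nabla\cdot(R_n^{11}+S_n),\label{p2}\\
\sup_t\Big(\|W_n\|_1+\Big|\int_DR_n\,dx\Big|+\|S_n\|_1+\|M_n\|_1\Big)\to0.\label{p3}
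\end{gather}
\end{Lemma}

\begin{proof}
The set of $P$ for which the conclusion holds is closed in $C(I;L^1)$, because a small change of $P$ can be put into $S_n$ and $M_n$. Note also that (\ref{p3}) bounds $W_n$ in $C(I;L^2)$ and makes it tend to zero in $C(I;L^1)$. Approximating by bounded functions, we deduce
\begin{equation}\label{cross}
\sup_t\int_D|V||W_n|\,dx\to0\qquad\text{for each fixed }V\in C(I;L^2).
\end{equation}
Hence the set is closed under sums: add the two sequences, the second one with a much larger index, and put the cross terms into $S_n$ and $M_n$. By (\ref{rankone}), it remains to treat $P=a^2\zeta\otimes\zeta$ with $\zeta=(\beta,\omega)\in\R^d\times\R^d$.

Since $d\ge3$, there is a unit vector $\xi$ orthogonal to $\beta$ and $\omega$. For $z\in\{\beta,\omega\}$ let
$$\Omega_z=\lambda^{-1}a\,\psi'(\lambda\xi\cdot x)\,(z\otimes\xi-\xi\otimes z),
\qquad W=(b,w)=(\nabla\cdot\Omega_\beta,\nabla\cdot\Omega_\omega).$$
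Then $b,w\in H_0$ and, uniformly as $\lambda\to\infty$,
$$W=a\,\phi(\lambda\xi\cdot x)\,\zeta+O(\lambda^{-1}),\qquad
R=a^2(\phi^2(\lambda\xi\cdot x)-1)\,\zeta\otimes\zeta+O(\lambda^{-1}).$$
For $z,z'\in\{\beta,\omega\}$ the phase is constant in the direction $z'$, so
$$\nabla\cdot\big(a^2(\phi^2-1)\,z\otimes z'\big)=(\phi^2-1)(z'\cdot\nabla a^2)\,z.$$
By (F2), $\nabla\cdot R^a$ and $\nabla\cdot R^{11}$ tend to zero in $C(I;H^{-1})$. So do $\partial_tb$ and $w$, since $\partial_t\Omega_\beta$ and $\Omega_\omega$ are $O(\lambda^{-1})$. The fields $\partial_tb+\nabla\cdot R^a$ and $w-\PP\nabla\cdot R^{11}$ are divergence-free with zero mean. Thus (F1) provides $M$ and $S$ which solve (\ref{p1}), (\ref{p2}) and tend to zero in $C(I;L^1)$. By (F2) again, $\int R\,dx\to0$ uniformly in $t$, and $\limsup_\lambda\sup_t\|W\|_1\le C\sqrt\sigma$ with $C$ independent of $\sigma$. We conclude by taking $\sigma$ small and then $\lambda$ large.
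\end{proof}

\begin{Lemma}\label{lagrange}
Consider a Lagrangian subsolution with flow $X$ and with $B_0\ne0$ almost everywhere, and suppose that $P^{11}$ is the only nonzero block of $P$. There are smooth families $\Phi^n_t$ of volume-preserving diffeomorphisms, equal to the identity for $t\notin I$ and converging uniformly to it, with the following properties. Let $B+b_n=(X_t\circ\Phi^n_t)_*B_0$, and let $v+w_n$ be the velocity of $X_t\circ\Phi^n_t$. Then $W_n=(b_n,w_n)$ satisfies (\ref{p2}) and (\ref{p3}), with $M_n=0$ and with symmetric $S_n\in C(J;L^1)$ vanishing outside $I$. Moreover $w_n\to0$ uniformly, and $w_n(t)=0$ for $t\in\mathcal Z$.
\end{Lemma}

\begin{proof}
By Fubini's theorem, almost every unit vector $\xi$ is \emph{good}, in the sense that $\xi\cdot B_0\ne0$ almost everywhere. So the vectors orthogonal to some good $\xi$ are dense. We apply (\ref{rankone}) to $(\nabla X)^{-1}(P^{11}\circ X)(\nabla X)^{-T}$. As in the previous proof, we may then assume that
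$$P^{11}=\sum_{j=1}^km_j\otimes m_j,\qquad m_j=X_*(a_je_j),$$
where $e_j$ is a unit vector orthogonal to a good $\xi_j$. After a small reparametrization of time, we may also assume that the $a_j$ do not depend on $t$ near $\mathcal Z$. Below, $C$ depends on $X$, $k$ and the $a_j$, but not on $\sigma$.

We construct successively disjoint compact sets $A_1,\dots,A_k\subset D$ with $|A_j|\le C\sigma$, and diffeomorphisms $\Phi_{j,t}$ equal to the identity outside $A_j$. Suppose that this has been done for the indices below $j$, and drop the index $j$. There is a smooth function $c(y)$, vanishing near the previous sets, such that
\begin{equation}\label{c}
\|c\,\xi\cdot B_0-1\|^2\le C\sigma.
\end{equation}
Indeed, take $c=1/(\xi\cdot B_0)$ on the part of $\{|\xi\cdot B_0|>\tau\}$ outside those sets and $c=0$ elsewhere, with $\tau$ small. Then approximate $c$ boundedly and almost everywhere by smooth functions with compact support outside those sets. Define
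$$u_t=\nabla\cdot\big(\lambda^{-2}a(t,y)c(y)\,\psi(\lambda\xi\cdot y)\,(e\otimes\xi-\xi\otimes e)\big).$$
Let $\Phi_t$ be the time-one map of the divergence-free field $u_t$, with $t$ frozen. Let $A$ be the set of points of the small ball which lie in $\operatorname{supp}c$ and satisfy $\lambda\xi\cdot y\in\operatorname{supp}\psi$. It contains the support of $u_t$, and $|A|\le C\sigma$ for large $\lambda$.

We have $u=O(\lambda^{-1})$, $\partial_tu=O(\lambda^{-1})$, $\xi\cdot u=O(\lambda^{-2})$, and
$$\nabla u=\Gamma+O(\lambda^{-1}),\qquad \Gamma=a\,c\,\phi(\lambda\xi\cdot y)\,e\otimes\xi,\qquad\Gamma^2=0.$$
Along a trajectory of $u_t$, during a unit time, both $y$ and the phase $\lambda\xi\cdot y$ move by $O(\lambda^{-1})$. Hence so does $\Gamma$. The variational equations then give
$$\Phi-\mathrm{id}=O(\lambda^{-1}),\qquad\partial_t\Phi=O(\lambda^{-1}),\qquad
\nabla\Phi\circ\Phi^{-1}=\Id+\Gamma+O(\lambda^{-1}).$$
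Since $\Phi_t$ preserves volume, $B_0\circ\Phi_t^{-1}\to B_0$ in $L^2$, uniformly in $t$. Therefore
$$\Phi_*B_0-B_0=a\,\phi(\lambda\xi\cdot y)\,(c\,\xi\cdot B_0)\,e+o(1)\qquad\text{in }C(I;L^2).$$
Put
$$b_j=X_*(\Phi_*B_0-B_0),\qquad b_j^0=\phi(\lambda\xi\cdot X^{-1})\,m_j.$$
By (\ref{c}) and (F2), for large $\lambda$ we have $\|b_j^0\|\le C$ and $\|b_j-b_j^0\|\le C\sqrt\sigma$ at all times. Next let
$$G_j=b_j^0\otimes b_j^0-m_j\otimes m_j=(\phi^2-1)\,m_j\otimes m_j.$$
Since $e\perp\xi$, we have $m_j\cdot\nabla(\xi\cdot X^{-1})=0$. Thus $\nabla\cdot G_j=(\phi^2-1)\nabla\cdot(m_j\otimes m_j)$. By (F2) and the change of variables $x=X_t(y)$, both $\|\nabla\cdot G_j\|_{H^{-1}}$ and $|\int G_j\,dx|$ tend to zero, uniformly in $t$. We fix $\lambda$ so large that these two quantities, $|\Phi-\mathrm{id}|$ and $|\partial_t\Phi|$ are at most $\sigma$.

Now set $\Phi=\Phi_1\circ\dots\circ\Phi_k$. The sets $A_j$ are disjoint, so the resulting perturbations are
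$$b=\sum_jb_j,\qquad w=\sum_jX_*(\partial_t\Phi_j\circ\Phi_j^{-1}),$$
and the $b_j$ have disjoint supports of measure at most $C\sigma$. Consequently, at all times,
$$\|b\|_1\le C\sqrt\sigma,\qquad
\Big\|b\otimes b-P^{11}-\sum_jG_j\Big\|_1\le C\sqrt\sigma,\qquad |w|\le C\sigma,$$
and $w(t)=0$ for $t\in\mathcal Z$. Also $w\in H_0$. Indeed, a divergence-free field supported in a small ball has zero mean, and $X_*$ preserves the mean of divergence-free fields. Applying (F1) to $w-\PP\nabla\cdot\sum_jG_j$, we obtain (\ref{p2}) with $\|S\|_1\le C\sqrt\sigma$. It remains to let $\sigma\to0$.
\end{proof}

\noindent\emph{One step.}
Let $(U,Q)$ be a subsolution and $0\le P\le Q$. Take $W_n$ from Lemma \ref{euler} in case (a) and from Lemma \ref{lagrange} in case (b). Put $C_n=U\otimes W_n+W_n\otimes U$, which tends to zero in $C(I;L^1)$ by (\ref{cross}). Define
$$U'=U+W_n,\qquad Q'=Q-P+N(S_n-C_n^{11},M_n'),$$
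where $M_n'=M_n-C_n^a$ in case (a) and $M_n'=0$ in case (b). Then $Q'\ge0$ and
$$\Sigma'-\Sigma=R_n+C_n+N(S_n-C_n^{11},M_n').$$
By (\ref{p1}), (\ref{p2}) and (F3), $(U',Q')$ is a subsolution. In case (b) it is Lagrangian, the transport equation being given by (F4). It equals $(U,Q)$ outside $I$. As $n\to\infty$, uniformly in $t$,
\begin{equation}\label{step}
\|Q'-(Q-P)\|_1\to0,\qquad\int_D(\Sigma'-\Sigma)\,dx\to0,\qquad\|U'-U\|^2\to\int_D\tr P\,dx.
\end{equation}
In particular the energy is unchanged before $I$, and its change tends to zero uniformly on $J$.

\medskip\noindent\emph{Iteration.}
Exhaust $J$ by compact intervals $I_n$, each contained in the relative interior of the next. Let $\chi_n:J\to[0,1]$ be continuous, equal to $1$ on $I_n$, and supported in the relative interior of $I_{n+1}$. Start from $(U_1,Q_1)=(U,Q)$.

Suppose that $(U_n,Q_n)$ satisfies (\ref{gap}). Let $\hat Q_n$ be obtained by adding $d^{-1}\chi_n(E-\En_n-4^{-n})_+\Id$ to the block $Q_n^{11}$. Then $(U_n,\hat Q_n)$ is a subsolution, it satisfies (\ref{gap}), and its energy is within $4^{-n}$ of $E$ on $I_n$. Apply the step above to it, with $P=\chi_n\hat Q_n$, $I=I_{n+1}$ and a large index. By (\ref{p3}) and (\ref{step}), we obtain $(U_{n+1},Q_{n+1})$ which satisfies (\ref{gap}) and
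\begin{align*}
&E-\En_{n+1}\le2\cdot4^{-n},\qquad\|Q_{n+1}\|_1\le4^{-n}&&\text{on }I_n,\\
&\|U_{n+1}-U_n\|_1\le2^{-n},\qquad\|U_{n+1}-U_n\|^2\le\int_D\tr\hat Q_n\,dx+4^{-n}&&\text{on }J.
\end{align*}
We can also ensure that $\int_J|\tau_{n+1}-\tau_n|\,dt\le2^{-n}$, where $\tau_n=\int_D\tr\Sigma_n^{22}dx$.

On $I_{n-1}$ these bounds give $\int\tr\hat Q_n\,dx\le C4^{-n}$. Hence, locally uniformly on $J$, $U_n$ converges in $L^2$ to some $\tilde U=(\tilde B,\tilde v)$, and $Q_n\to0$ in $L^1$. The limit solves (\ref{MR}). The sequence $\tau_n$ converges in $L^1(J)$, and its limit must be $\|\tilde v\|^2$. So the energy of $\tilde U$ is $\lim\En_n=E$. Finally, $\tilde B$ is bounded in $L^2$ and
$$\|\tilde B(t)-B(t)\|_1\le\sum_{n:\ t\in I_{n+1}}2^{-n}\to0\qquad(t\to0).$$
Thus $\tilde B(t)\rightharpoonup B_0$.

In case (b), Lemma \ref{lagrange} lets us require in addition that $|v_{n+1}-v_n|\le2^{-n}\eta$, that $v_{n+1}=v_n$ at the times of $\mathcal Z$, and that the flows and their inverses change by at most $2^{-n}$ in the uniform norm. The flows then converge to a family $\tilde X$ with all the stated properties. \qed

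\section{Existence of weak solutions in three or more space dimensions}

\begin{Theorem}\label{main}
Let $d\ge3$ and $B_0\in H$. The MRE have a weak solution with datum $B_0$ such that
$$\|B(t)\|^2+2\int_0^t\|v(s)\|^2ds\le\|B_0\|^2\qquad\text{for all }t\ge0.$$
Equality holds, and $B$ is strongly continuous in $L^2$, at every time with at most one exception. In particular $(B,v)$ is a dissipative solution on every interval $[0,T]$.
\end{Theorem}

\subsection*{Proof}

\noindent\emph{Step 1: relaxed solutions.}
A \emph{relaxed solution} with datum $B_0$ consists of a weakly continuous $B:[0,\infty)\to H$ with $B(0)=B_0$, of $v\in L^2((0,\infty);H)$, and of a symmetric matrix-valued Radon measure $\Sigma$ on $[0,\infty)\times D$. We require that (\ref{lin}) holds for $t>0$, that $Q=\Sigma-U\otimes U\,dt\,dx\ge0$, and that the time marginal of $\tr\Sigma^{11}$ has a density $\alpha$ with
\begin{equation}\label{relax}
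\alpha(t)+\mu(t)\le\|B_0\|^2\quad\text{for a.e. }t,\qquad\mu(t)=2\tr\Sigma^{22}([0,t]\times D).
\end{equation}

Every $B_0\in H$ has a relaxed solution. Indeed, let $\Pi_n$ be the Fourier truncation to $|k|\le n$, and solve
$$\partial_tB_n+\Pi_n\nabla\cdot(B_n\otimes v_n-v_n\otimes B_n)=0,\qquad v_n=\Pi_nF(B_n),\qquad B_n(0)=\Pi_nB_0.$$
Here $\frac d{dt}\|B_n\|^2=-2\|v_n\|^2$. So the solutions are global, and each Fourier coefficient of $B_n$ is equicontinuous in time. Along a subsequence, $B_n(t)\rightharpoonup B(t)$ locally uniformly in $t$, $v_n\rightharpoonup v$ in $L^2$, and $U_n\otimes U_n$ converges vaguely to a measure $\Sigma$. The linear equations pass to the limit, and $Q\ge0$ by convexity. We obtain (\ref{relax}) by integrating the energy identity against nonnegative test functions of $t$.

Note that $\Sigma^{11}$ does not charge any time slice. By positivity, neither does $\Sigma^{12}$. Since $B$ is weakly continuous, (\ref{lin}) is therefore preserved when a relaxed solution is stopped at a time $s$ and continued by a relaxed solution with datum $B(s)$.

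\medskip\noindent\emph{Step 2: saving energy.}
Fix a relaxed solution and put
$$\delta(t)=\|B_0\|^2-\|B(t)\|^2-2\int_0^t\|v\|^2ds,\qquad q(t)=\alpha(t)-\|B(t)\|^2.$$
Thus $q\ge0$ is the density of the time marginal of $\tr Q^{11}$, and
$$\delta(t)\ge q(t)+2\tr Q^{22}([0,t]\times D)\qquad\text{for a.e. }t.$$
As $\delta$ is upper semicontinuous, $\delta\ge0$ everywhere. Let $t_*=\inf\{t:\delta(t)>0\}$. On $[0,t_*)$ we have $\delta=0$ and $Q=0$, so that $(B,v)$ solves (\ref{MR}) and satisfies (\ref{EI}) there. If $t_*=\infty$ the proof is complete. Assume that $t_*<\infty$.

We look for times $s_k\ge t_*$, with $s_k\to t_*$, such that
$$g_k:=\|B_0\|^2-\|B(s_k)\|^2-2\tr\Sigma^{22}([0,s_k)\times D)>0.$$
Suppose first that $q$ is positive on a set of positive measure in every interval $(t_*,t_*+h)$. Then we choose $s_k$ with $q(s_k)>0$ at which (\ref{relax}) holds, and $g_k\ge q(s_k)$. Otherwise $Q^{11}$, and hence $Q^{12}$, vanishes on $[0,t_*+h)\times D$ for some $h>0$. We may then delete $Q^{22}$ on this set and still have a relaxed solution. We choose $s_k<t_*+h$ with $\delta(s_k)>0$, and $g_k=\delta(s_k)$.

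Let $(U^k,\Sigma^k)$ be our relaxed solution on $[0,s_k)$, continued by a relaxed solution with datum $B(s_k)$. For $t>s_k$ it satisfies (\ref{relax}) with $\|B_0\|^2-g_k$ on the right. By Jensen's inequality, the average $\sum_{k\ge1}2^{-k}(U^k,\Sigma^k)$ is again a relaxed solution. It has the same values as the original one before $t_*$, and the same field $B(t_*)$. It satisfies (\ref{relax}) with a gain $\sum_{s_k<t}2^{-k}g_k$, which is positive for every $t>t_*$.

Move the origin of time to $t_*$, and denote this average by $(U,\Sigma)$. It has the properties of Step 1 with datum $B(t_*)$, except that (\ref{relax}) is replaced by
\begin{equation}\label{slack}
\alpha(t)+\mu(t)\le E-g(t)\quad\text{for a.e. }t>0.
\end{equation}
Here $g$ is positive and nondecreasing on $(0,\infty)$. The constant $E$ is $\|B_0\|^2-2\int_0^{t_*}\|v\|^2ds$, computed in the original time variable.

\medskip\noindent\emph{Step 3: smoothing.}
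Let $(\theta_k)_{k\in\Z}$ be a smooth partition of unity on $(0,\infty)$, with $\theta_k$ supported in $(2^{k-1},2^{k+1})$. In this step a subscript $k$ on $U,B,\Sigma,\alpha,\mu$ denotes convolution with a nonnegative product mollifier in $(t,x)$ of width $\ell_k<2^{k-2}$. Set
$$\bar U=\sum_k\theta_kU_k,\qquad\bar\Sigma=\sum_k\theta_k\Sigma_k.$$
These fields are smooth, and $\bar\Sigma\ge\bar U\otimes\bar U$ by Jensen's inequality. They solve the second equation of (\ref{lin}). Since $\sum\theta_k'=0$,
$$\partial_t\bar B+\nabla\cdot\bar\Sigma^a=\sum_k\theta_k'(B_k-B).$$
The field $B$ is continuous in $H^{-1}$ and has constant mean. By (F1), $\theta_k'(B_k-B)=-\nabla\cdot M_k$, where $M_k$ is antisymmetric, continuous in $L^1$, supported in time in $\operatorname{supp}\theta_k$, and $\sup_t\|M_k\|_1\to0$ as $\ell_k\to0$. We define
$$\bar Q=\bar\Sigma-\bar U\otimes\bar U+N\Big(0,\sum_kM_k\Big).$$
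Then $\bar Q\ge0$, and $\bar U\otimes\bar U+\bar Q$ solves (\ref{lin}).

Let us estimate the energy. We have $\int\tr\bar\Sigma^{11}dx=\sum\theta_k\alpha_k$ and $2\int\tr\bar\Sigma^{22}dx=\sum\theta_k\mu_k'$. Integrating by parts, and using $\mu_k\ge0$ and $\sum\theta_k'\mu=0$, we get
$$\int_0^t\sum_k\theta_k\mu_k'\,ds\le\sum_k\theta_k(t)\mu_k(t)+\sum_k\int_0^t|\theta_k'||\mu_k-\mu|\,ds.$$
By (\ref{slack}), $\alpha_k(t)+\mu_k(t)\le E-g(t/2)$ on the support of $\theta_k$. So the energy of $(\bar U,\bar Q)$ satisfies
$$\En(t)\le E-g(t/2)+\sum_{k:\ 2^{k-1}<t}\varepsilon_k,$$
where
$$\varepsilon_k=\int_0^\infty|\theta_k'||\mu_k-\mu|\,ds+C(1+2^k)\sup_t\|M_k\|_1.$$
Each $\varepsilon_k$ tends to zero with $\ell_k$. Choose $\ell_k$ so small that $\varepsilon_k\le2^{-|k|}g(2^{k-2})/6$, and that $\|B_k-B\|_{H^{-1}}\le2^{-|k|}$ on the support of $\theta_k$. Then $\En(t)\le E-\frac12g(t/2)$, and $\bar B(t)\rightharpoonup B(t_*)$ as $t\to0$. Thus $(\bar U,\bar Q)$ is a subsolution on $(0,\infty)$ which satisfies (\ref{gap}) with the constant function $E$.

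\medskip\noindent\emph{Step 4: conclusion.}
Theorem \ref{CI}(a) gives a solution of (\ref{MR}) with datum $B(t_*)$ and energy equal to $E$ at all positive times. We attach it at time $t_*$ to the solution found on $[0,t_*)$. The result is a weak solution which satisfies (\ref{EI}) for $t\ne t_*$, and the inequality at $t_*$ because $\delta(t_*)\ge0$. Away from $t_*$ the norm of $B$ is continuous, so weak continuity implies strong continuity. The last assertion is proved in the Appendix. \qed

\section{Topology-preserving solutions in two or more space dimensions}

\begin{Theorem}\label{topo}
Let $d\ge2$ and $\e>0$, and let $B_0\in H$ be nonzero almost everywhere. The MRE have infinitely many weak solutions with datum $B_0$, all equal on $[0,\e]$, with the following properties.

i) $B\in C([0,\infty);H)$, and
$$\|B(t)\|^2+2\int_0^t\|v(s)\|^2ds\le\|B_0\|^2+\e$$
for all $t\ge0$, with equality for $t\ge\e$.

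ii) The velocity is continuous for $t>0$. There is a continuous family of volume-preserving homeomorphisms $X_t$, with $X_0=\mathrm{id}$ and $\partial_tX_t=v(t)\circ X_t$ for $t>0$, such that $B(t)$ is an image of $B_0$ by $X_t$.

iii) After a finite time, $v=0$ and $B$ is a fixed weak stationary solution of the Euler equations.
\end{Theorem}

The theorem as stated fails for $\e=0$: a nonzero constant datum has only one dissipative solution, by the weak-strong uniqueness theorem of \cite{Br}.

\subsection*{Proof}

Let $Y$ be the space of distributions $f=\PP\nabla\cdot S$ with $S\in L^1$ symmetric, and let $|f|_*$ be the infimum of $\|S\|_1$ over these representations. For smooth $w\in H$,
\begin{equation}\label{dual}
|\langle f,w\rangle|\le|f|_*\|\nabla^sw\|_\infty.
\end{equation}
By (F1), $H_0\subset Y$ and $|f|_*\le C\|f\|$. Smooth fields are dense in $Y$, and $F:H\to Y$ is continuous. We fix a small $\kappa>0$. In this proof $C$ depends only on $d$.

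The first lemma gives a velocity which almost obeys Darcy's law, and whose rate of strain is controlled by the energy that it releases.

\begin{Lemma}\label{choice}
For each $B\in H$ there is a smooth $w\in H_0$ such that all $B'$ in a neighbourhood of $B$ in $H$ satisfy
\begin{equation}\label{adm}
|w-F(B')|_*\le2\kappa,\qquad\langle F(B'),w\rangle\ge\|w\|^2+\frac\kappa4\|\nabla^sw\|_\infty.
\end{equation}
\end{Lemma}

\begin{proof}
Choose a smooth $f\in H_0$ with $|f-F(B)|_*<\kappa/2$, and define the neighbourhood by $|f-F(B')|_*<\kappa/2$. Let $u$ be the element of least $L^2$ norm in the closed convex set $\{u\in H_0:|u-f|_*\le\kappa\}$. If $u=0$, take $w=0$.

Otherwise, use that $\langle u,f+\PP\nabla\cdot S-u\rangle\ge0$ for all smooth symmetric $S$ with $\|S\|_1\le\kappa$. By duality, $\nabla^su$ is bounded and
$$\langle f,u\rangle-\|u\|^2\ge\kappa\|\nabla^su\|_\infty.$$
The right-hand side is positive, since $u$ is not constant. Mollification does not increase $\|\nabla^su\|_\infty$. So a sufficiently fine mollification $w$ of $u$ satisfies
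$$|w-f|_*\le\frac{3\kappa}2,\qquad\langle f,w\rangle-\|w\|^2\ge\frac{3\kappa}4\|\nabla^sw\|_\infty.$$
Together with (\ref{dual}), this gives (\ref{adm}).
\end{proof}

\begin{Lemma}\label{descent}
Any $B_1\in H$ can be transported in finite time to a field $B_\sharp$ with $|F(B_\sharp)|_*\le C\kappa$, by a velocity which takes finitely many smooth values in $H_0$ on consecutive time intervals. Along the way $|v-F(B)|_*\le2\kappa$, and $\|B(t)\|^2+2\int_0^t\|v\|^2ds$ does not increase.
\end{Lemma}

\begin{proof}
Let $e^{sw}$ denote the flow of a smooth $w\in H_0$. Call $(w,h)$, with $0<h\le1$, \emph{admissible at $B$} if (\ref{adm}) holds for $B'=(e^{sw})_*B$, $0\le s\le h$. By Lemma \ref{choice} and the continuity of $(s,B)\mapsto(e^{sw})_*B$, every point of $H$ has a neighbourhood on which one and the same pair is admissible.

Starting from $B_1$, choose $(w_k,h_k)$ admissible at $B_k$, with $h_k$ at least half the supremum of the admissible lengths. Set $B_{k+1}=(e^{h_kw_k})_*B_k$. By (F4) and (\ref{adm}), the energy does not increase, and more precisely
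$$\|B_{k+1}\|^2+2h_k\|w_k\|^2+\frac\kappa2h_k\|\nabla^sw_k\|_\infty\le\|B_k\|^2.$$
Hence $\sum h_k\|w_k\|^2<\infty$, and $\Theta_j=\sum_{k\ge j}h_k\|\nabla^sw_k\|_\infty$ tends to zero.

We claim that a subsequence of $B_k$ converges strongly. For $k>j$ let $\Psi_{j,k}$ be the composition of the flows leading from $B_j$ to $B_k$. On $\R^d$ we have
$$|(w(x)-w(y))\cdot(x-y)|\le\|\nabla^sw\|_\infty|x-y|^2,$$
so $\Psi_{j,k}$ is bi-Lipschitz with constant $e^{\Theta_j}$. Along a subsequence, $B_k\rightharpoonup B_\infty$ and $\Psi_{1,k}$ converges uniformly. Then, for each $j$, $\Psi_{j,k}=\Psi_{1,k}\circ\Psi_{1,j}^{-1}$ converges uniformly to a volume-preserving map $\Psi_j$ with the same bi-Lipschitz constant, and the gradients converge weakly-$*$. For smooth $z$ we pass to the limit in
$$\langle B_k,z\rangle=\int_D(\nabla\Psi_{j,k}B_j)\cdot(z\circ\Psi_{j,k})\,dy$$
and find $B_\infty\circ\Psi_j=\nabla\Psi_jB_j$. Thus $\|B_\infty\|\ge e^{-\Theta_j}\|B_j\|$. Letting $j\to\infty$ gives $\|B_\infty\|\ge\lim\|B_k\|$, which proves the claim.

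Along this subsequence, $B_k$ enters a neighbourhood of $B_\infty$ with a common admissible pair, so $h_k$ is bounded below. Therefore $\|w_k\|\le\kappa$ for some $k$. We stop at $B_\sharp=B_k$, for which (\ref{adm}) gives $|F(B_\sharp)|_*\le C\kappa$.
\end{proof}

\noindent\emph{The subsolution.}
We define a velocity $v$ on an interval $(0,T]$ in four stages. Throughout, $X_t$ is its flow, $B(t)=(X_t)_*B_0$, and
$$f(t)=v(t)-F(B(t)),\qquad\En^0(t)=\|B(t)\|^2+2\int_0^t\|v\|^2ds.$$

For small $t$, let $v(t)$ be the mollification of $F(B_0)$ at scale $1/|\log t|$. Each norm $\|v(t)\|_{C^k}$ is bounded by a constant times a power of $|\log t|$. So the flow is well defined, is smooth for $t>0$, and tends to the identity in $C^1$ as $t\to0$. Hence $B(t)\to B_0$ in $L^2$. Also $v(t)\to F(B_0)$ in $Y$, because mollifications of $B_0\otimes B_0$ converge in $L^1$. Thus
\begin{equation}\label{zero}
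|f(t)|_*\to0,\qquad\En^0(t)\to\|B_0\|^2\qquad(t\to0).
\end{equation}
We use this velocity up to a time $t_1$ so small that $|f|_*\le\kappa$ and $\En^0\le\|B_0\|^2+\kappa$.

In the second stage we apply Lemma \ref{descent} to $B(t_1)$. In the third we set $v=0$ on an interval whose interior contains a time $T_1>\e$. In the fourth we let $v$ equal a smooth nonzero $w_0\in H_0$, with $\|w_0\|\le\kappa$, for a very short time, and then set $v=0$ on a final interval ending at $T$. If that time is short enough, we have on $(0,T]$
\begin{equation}\label{bounds}
|f|_*\le C\kappa,\qquad\En^0\le\|B_0\|^2+C\kappa.
\end{equation}

The velocity has finitely many jumps in time. We remove each of them by a smooth convex interpolation between the expressions on its two sides, on a short interval. As these intervals shrink, the flows converge in $C^1$, and the fields $B$ converge in $L^2$, uniformly in time. By convexity of $|\cdot|_*$, the bounds (\ref{bounds}) persist with a larger $C$. So do (\ref{zero}), the equalities $v(T_1)=v(T)=0$, and the fact that $v=w_0$ at some time of $(T_1,T)$.

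Next we choose a symmetric $S\in C((0,T];L^1)$ with
$$\PP\nabla\cdot S=f,\qquad\|S(t)\|_1<|f(t)|_*+\kappa\min(t,1).$$
To do so, note that (F1) gives one continuous solution of the equation. Near each time, the inequality can be achieved by adding a fixed element of the kernel of $\PP\nabla\cdot$. These local choices are then combined by a partition of unity in time.

With $Q=N(S,0)$ we obtain a Lagrangian subsolution. Its energy satisfies $\En\le\|B_0\|^2+C\kappa$, and $\En(t)\to\|B_0\|^2$ as $t\to0$. We take $\kappa$ so small that $C\kappa<\e$.

\medskip\noindent\emph{Conclusion.}
Apply Theorem \ref{CI}(b) with
$$E(t)=\En(t)+\min(t/\e,1)\big(\|B_0\|^2+\e-\En(t)\big),\qquad\mathcal Z=\{T_1,T\},\qquad\eta<\|w_0\|_\infty.$$
Denote the resulting solution by $(B,v)$. It has properties i) and ii) on $[0,T]$. Indeed, strong continuity at $t=0$ follows from weak continuity and from $\|B(t)\|^2\le E(t)\to\|B_0\|^2$.

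By continuity, $v(t)=F(B(t))$ for every $t\in(0,T]$. Since $v(T_1)=v(T)=0$, both $B(T_1)$ and $B(T)$ are stationary Euler flows. We extend the solution by $(B(T),0)$ after $T$, which gives iii). We may also let it rest at $B(T_1)$ for an arbitrary length of time before it continues. The velocity is not identically zero on $(T_1,T)$, so different resting times give different solutions. \qed

\begin{Corollary}\label{nonuniq}
For every $d\ge2$, there is a dense set of data in $H$ each of which has infinitely many weak solutions with $B\in C([0,\infty);H)$ satisfying (\ref{EI}) at all times. In particular, dissipative solutions are not unique.
\end{Corollary}

\begin{proof}
Nonzero trigonometric polynomials are dense in $H$ and vanish only on null sets. Apply Theorem \ref{topo} to such a $B_0$. The shifted solutions $(B,v)(\e+\cdot)$ are distinct, have the same datum $B(\e)$, and satisfy (\ref{EI}). Testing the transport equation with $B_0$ and using i), we get
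$$\|B(\e)-B_0\|^2\le\e-2\langle B(\e)-B_0,B_0\rangle\le\e+C\|\nabla B_0\|_\infty(\|B_0\|^2+\e)\sqrt\e,$$
which tends to zero with $\e$.
\end{proof}

\section{Appendix: weak solutions and dissipative solutions}

For $r\ge0$ and $B\in H$ let
$$K_r(B)=\sup_z\int_D(B\otimes B):(\nabla z+\nabla z^T+r\Id)\,dx-\|z\|^2,$$
where the supremum is over divergence-free $z\in C^1$ with $\nabla z+\nabla z^T+r\Id\ge0$. According to \cite{Br}, a dissipative solution on $[0,T]$ is a pair $(B,v)$, with $B$ weakly continuous in $H$ and $v\in L^2((0,T);H)$, which solves the first equation of (\ref{MR}) and satisfies
\begin{equation}\label{diss}
\|B(t)\|^2+\int_0^t\big(\|v(s)\|^2+K_{r(s)}(B(s))\big)e^{R(t)-R(s)}ds\le\|B_0\|^2e^{R(t)}
\end{equation}
for all $t\in[0,T]$ and all integrable $r\ge0$, where $R(t)=\int_0^tr\,ds$.

Let $(B,v)$ be a weak solution such that
$$\|B(t)\|^2\le y(t):=\|B_0\|^2-2\int_0^t\|v\|^2ds\qquad\text{for all }t.$$
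For almost every time, $v=F(B)$, and therefore
$$K_r(B)\le\sup_z\big(-2\langle v,z\rangle-\|z\|^2\big)+r\|B\|^2\le\|v\|^2+ry.$$
It follows that
$$(ye^{-R})'=-(2\|v\|^2+ry)e^{-R}\le-(\|v\|^2+K_r(B))e^{-R}.$$
Integrating and using $\|B(t)\|^2\le y(t)$ gives (\ref{diss}).

\end{document}
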